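\documentclass[12pt]{amsart}
\usepackage[hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\ytableausetup{boxsize=1.5em}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inc}{\operatorname{inc}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\LSp}{\operatorname{LSp}}
\newcommand{\threeone}{\ensuremath{(\mathbf{3}+\mathbf{1})}}

\title{Spiral tableaux and Haiman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman conjectured that every monomial character is nonnegative on every Kazhdan--Lusztig basis element. We prove this at $q=1$, for all permutations, for the shapes $(a,b^k)$ with $a\ge (k+2)b$, that is, for every rectangle with a long first row added. We introduce spiral tableaux and use them to write the corresponding monomial immanant as a sum of products of minors and one Temperley--Lieb immanant. It follows that these immanants are Schur positive on Jacobi--Trudi matrices. We also obtain a tableau rule for the coefficient of $e_{(a,b^k)}$ in the chromatic symmetric function of a unit interval graph.
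\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, the \emph{monomial character} $\phi^\lambda$ is the virtual character of $S_n$ whose Frobenius characteristic is $m_\lambda$. The \emph{monomial immanant} of an $n\times n$ matrix $A=(x_{pq})$ is
\begin{equation}
\Imm_\lambda(A)=\sum_{\pi\in S_n}\phi^\lambda(\pi)\,x_{1\pi(1)}\cdots x_{n\pi(n)}.
\end{equation}
Let $C'_w=\sum_{\pi\le w}P_{\pi,w}(1)\,\pi$, for $w\in S_n$, be the Kazhdan--Lusztig basis of $\ZZ[S_n]$ \cite{KL}. Haiman \cite[Conjecture 2.1]{Haiman} conjectured that the Hecke algebra analog of $\phi^\lambda(C'_w)$ is a polynomial in $q$ with nonnegative, unimodal coefficients. At $q=1$ the conjecture reads
\begin{equation}\label{e haiman}
\phi^\lambda(C'_w)\ge 0\qquad\text{for all } w\in S_n.
\end{equation}

For codominant $w$, the numbers $\phi^\lambda(C'_w)$ are the coefficients $c^P_\lambda$ in the $e$-expansion of the chromatic symmetric function $X_{\inc(P)}$ of a unit interval order $P$. This case of \eqref{e haiman} is the Stanley--Stembridge conjecture \cite{SS,Stanley}. Gasharov \cite{Gasharov} showed that certain sums of the $c^P_\lambda$ count $P$-tableaux, and Siegl \cite{Siegl} showed that smaller sums count cylindric $P$-tableaux. Hikita \cite{Hikita} then proved that each $c^P_\lambda$ is nonnegative, and the $q$-analog of this positivity was proved in \cite{OpenAI}.

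Much less is known for arbitrary $w$. The inequality \eqref{e haiman} holds for shapes with at most two columns by work of Clearman, Shelton and Skandera \cite{CSS}, and for rectangles by a formula of Stembridge \cite[Theorem 2.8]{Stembridge}. McNulty proved it for hooks \cite{McN1}, extended that result to general $q$ \cite{McN2}, and checked the conjecture by computer for $n\le 10$ \cite{McN3}. For two-row shapes, Ganesh and Nguyen \cite{GN} proved the weaker statement that $\phi^\lambda$ is nonnegative on products of interval symmetrizers. We add the following family.

\begin{theorem}\label{t intro}
Let $b,k\ge 1$ and $a\ge (k+2)b$, and put $n=a+kb$. Then $\phi^{(a,b^k)}(C'_w)\ge 0$ for every $w\in S_n$.
\end{theorem}

For $b=1$ these shapes are hooks. In general, the part of the diagram outside the first row and column can be any rectangle, and $a$ and $b$ need not satisfy any arithmetic relation. Theorem \ref{t intro} falls short of Haiman's conjecture: we treat only these shapes, and only $q=1$.

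We deduce Theorem \ref{t intro} from a subtraction-free formula for $\Imm_{(a,b^k)}$ (Theorem \ref{main theorem}). Stembridge's formula writes $\Imm_{(b^k)}$ as a sum of products of $b$ minors placed around a cylinder. A first row of length $a$ contributes a path attached to the cylinder at both ends, and with it come signs. We wind this path onto the cylinder one step at a time. The intermediate objects are \emph{spiral tableaux}, and each step splits off a positive term.

The identity behind a single step is an alternating partial Laplace expansion, which we take from McNulty's proof for hooks \cite[\S4]{McN1}. For hooks, the signed terms disappear once the path is used up. For general $b$ they do not, because the two ends of the path can meet in different columns of the cylinder. Our main new idea is to wind from both ends, and to let the medians of the columns decide when to change from one end to the other. This choice is compatible with all the cancellations, and it leaves no signed terms (Lemmas \ref{lem: pivot} and \ref{lem: end}).

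\section{Monomial immanants of shape $(a,b^k)$ are Kazhdan--Lusztig positive}

\subsection{Preliminaries}
Let $A=(x_{pq})$ be an $n\times n$ matrix of commuting variables. For $R,C\subset[n]$ of equal size, write $A_{R,C}$ for the submatrix with these rows and columns, taken in increasing order, and write $[R|C]$ for its determinant.

Rhoades and Skandera \cite{RS2} defined the \emph{Kazhdan--Lusztig immanants} $\Imm_w(A)$, $w\in S_n$. They are characterized by the identity
\begin{equation}\label{e duality}
\sum_{\pi\in S_n}f(\pi)\,x_{1\pi(1)}\cdots x_{n\pi(n)}=\sum_{w\in S_n}f(C'_w)\Imm_w(A)
\end{equation}
for all functions $f$ on $S_n$, extended linearly. A nonnegative linear combination of them is called \emph{KL-positive}. Thus \eqref{e haiman} says that $\Imm_\lambda$ is KL-positive. The determinant is the Kazhdan--Lusztig immanant of the identity permutation.

We use two known facts. The first is a form of the positivity of the dual canonical basis. In this form it is \cite[Theorem 3.1]{McN1}, where it is deduced from work of Billey and Braden \cite{BB}.

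\begin{theorem}\label{t product}
If $F$ is a KL-positive polynomial in $A_{R,C}$ and $G$ is a KL-positive polynomial in $A_{[n]\setminus R,[n]\setminus C}$, then $FG$ is a KL-positive polynomial in $A$.
\end{theorem}

An \emph{adjacent pair} of a set $R\subset[n]$ consists of two elements of $R$ with no element of $R$ between them. Given adjacent pairs $\alpha$ of $R$ and $\beta$ of $C$, let $[R|C]_{\alpha,\beta}$ be the Temperley--Lieb immanant of $A_{R,C}$ whose diagram has one cup, at $\alpha$, and one cap, at $\beta$. The second fact is all that we need to know about these polynomials. It comes from \cite[Proposition 3.2]{RS2} and \cite[Proposition 4.3]{RS1}; see also \cite[Proposition 2.1]{McN1}.

\begin{theorem}\label{t TL}
Each $[R|C]_{\alpha,\beta}$ is a Kazhdan--Lusztig immanant of $A_{R,C}$. If $R=\{r_0<r_1<\cdots\}$ and $C=\{c_0<c_1<\cdots\}$, then
\begin{equation}\label{e TL}
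x_{r_sc_h}\,[R\setminus r_s\,|\,C\setminus c_h]=\delta_{sh}\,[R|C]+\sum_{\alpha\ni r_s}\ \sum_{\beta\ni c_h}[R|C]_{\alpha,\beta},
\end{equation}
where $\alpha$ and $\beta$ run over adjacent pairs of $R$ and of $C$.
\end{theorem}

The equations \eqref{e TL} determine all the $[R|C]_{\alpha,\beta}$, by induction on $s+h$. Write $p^*=n+1-p$, and extend this notation to sets. Consider the two substitutions
\begin{equation}
*\colon x_{pq}\mapsto x_{p^*q^*}\qquad\text{and}\qquad \dagger\colon x_{pq}\mapsto x_{q^*p^*}.
\end{equation}
They send $[R|C]$ to $[R^*|C^*]$ and $[C^*|R^*]$, respectively. By \eqref{e TL}, they therefore send $[R|C]_{\alpha,\beta}$ to $[R^*|C^*]_{\alpha^*,\beta^*}$ and $[C^*|R^*]_{\beta^*,\alpha^*}$.

\subsection{Reformulation in terms of eigenvalues}
For a symmetric function $f$ and a square matrix $Y$, write $f(Y)$ for the value of $f$ at the eigenvalues of $Y$. Let $U$ be the diagonal matrix with variable entries $u_1,\dots,u_n$. For $\nu\vdash n$, the coefficient of $u_1\cdots u_n$ in $p_\nu(UA)=\prod_i\operatorname{tr}(UA)^{\nu_i}$ is $z_\nu$ times the sum of $x_{1\pi(1)}\cdots x_{n\pi(n)}$ over all $\pi$ of cycle type $\nu$. Since $m_\lambda=\sum_\nu\phi^\lambda(\nu)p_\nu/z_\nu$, we have the standard formula
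\begin{equation}\label{e eigen}
\Imm_\lambda(A)=\langle u_1\cdots u_n\rangle\, m_\lambda(UA),
\end{equation}
where the angle brackets extract a coefficient.

For example, $m_{(b^k)}(Y)=e_k(Y^b)$ is the sum of the principal $k\times k$ minors of $Y^b$. The Cauchy--Binet formula then gives Stembridge's identity
\begin{equation}\label{e rect}
\Imm_{(b^k)}(A)=\sum [M_0|M_1]\,[M_1|M_2]\cdots[M_{b-1}|M_0],
\end{equation}
where the sum is over ordered partitions of $[kb]$ into $b$ sets of size $k$. We picture the sets $M_t$ as the columns of a tableau on a cylinder.

\subsection{Spiral tableaux}
From now on we fix $b,k\ge 1$ and $a\ge(k+2)b$, and we put $n=a+kb$. All congruences are modulo $b$.

\begin{defin}[Spiral tableaux]
Let $i,j\ge 0$ be such that $m=a-b-i-j\ge 0$. A \emph{spiral tableau} $S$ of type $(i,j)$ consists of a sequence $\gamma=(\gamma_0,\dots,\gamma_m)$ of distinct elements of $[n]$, called the \emph{path}, and a partition of the rest of $[n]$ into \emph{columns} $M_t$, $t\in\ZZ/b\ZZ$, of sizes
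\begin{equation}\label{e sizes}
|M_t|=k+\#\{\tau\in\ZZ:\ -i<\tau<b+j,\ \tau\equiv t\}.
\end{equation}
We call $z=\gamma_0$ the \emph{sink} and $v=\gamma_m$ the \emph{source}; they coincide if $m=0$. Put
\begin{equation}
R_t=\begin{cases}M_t\cup\{v\}&\text{if } t\equiv -i,\\ M_t&\text{otherwise,}\end{cases}
\qquad
C_t=\begin{cases}M_{t+1}\cup\{z\}&\text{if } t+1\equiv j,\\ M_{t+1}&\text{otherwise.}\end{cases}
\end{equation}
Both sets have $k+\#\{\tau: -i\le\tau<b+j,\ \tau\equiv t\}$ elements. The \emph{weight} of $S$ is
\begin{equation}
x^S=x_{\gamma_0\gamma_1}\cdots x_{\gamma_{m-1}\gamma_m}\prod_{t\in\ZZ/b\ZZ}[R_t|C_t].
\end{equation}
Write $\Sp(i,j)$ for the set of spiral tableaux of type $(i,j)$.
\end{defin}

One should think of $k$ closed loops on the cylinder, together with one strand that enters at $v$ at time $-i$ and leaves at $z$ at time $b+j$. The path leads from $z$ back to $v$. The row sets of the factors of $x^S$ partition $[n]$, and so do their column sets.

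\begin{defin}[Pivots]
Put $i_0=kb+1$, and let $S\in\Sp(i,j)$ with $i\ge i_0$. The range $-i_0<\tau<b$ meets each residue class $k+1$ times. Hence $|M_t|=2k+1+n^-_t+n^+_t$, where
\begin{equation}
n^-_t=\#\{\tau\equiv t: -i<\tau\le -i_0\},\qquad n^+_t=\#\{\tau\equiv t: b\le\tau<b+j\}.
\end{equation}
The \emph{pivot} of $M_t$ is the element with $k+n_t^-$ smaller and $k+n_t^+$ larger elements in $M_t$. For type $(i_0,0)$ it is the median. Let $\iota(S)$ be the unique integer with $i_0\le\iota(S)<i_0+b$ such that the smallest of the $b$ pivots lies in $M_{-\iota(S)}$.
\end{defin}

\begin{defin}[Locks]\label{d locks}
For $S\in\Sp(i,j)$, put
\begin{equation}
\ell(S)=\#\{y\in M_{-i}:y<v\},\qquad r(S)=\#\{y\in M_j:y>z\}.
\end{equation}
A \emph{lock} on $S$ is a triple $(t,\alpha,\beta)$, with $\alpha$ an adjacent pair of $R_t$ and $\beta$ an adjacent pair of $C_t$, of one of two kinds.
\begin{itemize}
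\item For a \emph{source lock}, $t\equiv -i$, the pair $\alpha$ contains $v$, and exactly $k-r(S)$ elements of $C_t$ are smaller than both elements of $\beta$.
\item For a \emph{sink lock}, $t\equiv j-1$, the pair $\beta$ contains $z$, and exactly $k-\ell(S)$ elements of $R_t$ are larger than both elements of $\alpha$.
\end{itemize}
If $L$ consists of $S$ and a lock $(t,\alpha,\beta)$, its weight $x^L$ is obtained from $x^S$ by replacing the factor $[R_t|C_t]$ with $[R_t|C_t]_{\alpha,\beta}$. We call $L$ a \emph{locked spiral tableau} in each of the following cases:
\begin{enumerate}
\item[(i)] $j=0$, $1\le i\le i_0$, and the lock is a source lock;
\item[(ii)] $j=0$, $i_0<i\le\iota(S)$, and the lock is a source lock;
\item[(iii)] $j\ge 1$, $i\ge i_0$, $i=\iota(S)$, and the lock is a sink lock.
\end{enumerate}
Write $\LSp(a,b^k)$ for the set of locked spiral tableaux.
\end{defin}

\begin{exmp}
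Let $a=9$, $b=3$ and $k=1$, so that $i_0=4$. The path $\gamma=(12,2)$ and the columns $M_0,M_1,M_2$ of
\begin{equation*}
\begin{ytableau}
1&6&3\\
\underline{5}&\underline{7}&\underline{4}\\
8&9&10\\
11
\end{ytableau}
\end{equation*}
form a spiral tableau $S$ of type $(4,1)$, with weight
\begin{equation*}
x^S=x_{12,2}\,[1,5,8,11\,|\,6,7,9,12]\;[6,7,9\,|\,3,4,10]\;[2,3,4,10\,|\,1,5,8,11].
\end{equation*}
The pivots are underlined. The smallest lies in $M_2=M_{-4}$, so $\iota(S)=4$. We have $\ell(S)=0$, and the only sink lock is $(0,\{5,8\},\{9,12\})$. It gives a locked spiral tableau as in case (iii).
\end{exmp}

We can now state the analog of \eqref{e rect}.

\begin{theorem}\label{main theorem}
For $b,k\ge1$ and $a\ge(k+2)b$,
\begin{equation}\label{e main}
\Imm_{(a,b^k)}(A)=\sum_{L\in\LSp(a,b^k)}\big(x^L+(x^L)^*\big).
\end{equation}
\end{theorem}

\begin{corollary}\label{c KL}
For $a\ge(k+2)b$, the immanant $\Imm_{(a,b^k)}$ is KL-positive. Hence Theorem \ref{t intro} holds.
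\end{corollary}

\begin{proof}
Each $x^L$ and each $(x^L)^*$ is a product of entries, minors, and one polynomial $[R|C]_{\alpha,\beta}$. These are Kazhdan--Lusztig immanants of submatrices whose row sets partition $[n]$ and whose column sets partition $[n]$. Now apply Theorem \ref{t product} repeatedly, and then \eqref{e duality}.
\end{proof}

Further consequences are given in \S\ref{s special}.

\section{Proof of Theorem \ref{main theorem}}

We first write $\Imm_{(a,b^k)}$ as a signed sum over $\Sp(0,0)$. We then move this sum through the types $(i,j)$ until the path is used up, collecting locked spiral tableaux along the way.

For an integer $e$, let $\epsilon(e)=(-1)^e$ if $e\ge0$, and $\epsilon(e)=0$ if $e<0$. Then
\begin{equation}\label{e eps}
\epsilon(e)+\epsilon(e-1)=\delta_{e0}.
\end{equation}

\begin{defin}
For $S\in\Sp(i,j)$, let $\chi(S)=1$ if $-i\equiv j$ and $z<v$, and let $\chi(S)=0$ otherwise. The \emph{sign} of $S$ is
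\begin{equation}
\sgn(S)=\epsilon\big(k-\ell(S)-r(S)-2\chi(S)\big)\in\{0,1,-1\}.
\end{equation}
\end{defin}

Directly from the definitions,
\begin{equation}\label{e ranks}
\ell(S)+\chi(S)=\#\{y\in C_{-i-1}:y<v\},\qquad r(S)+\chi(S)=\#\{y\in R_j:y>z\}.
\end{equation}
If $\chi(S)=1$, every element of $M_j=M_{-i}$ is smaller than $v$ or larger than $z$. Then $\ell(S)+r(S)\ge|M_j|\ge k$, and so $\sgn(S)=0$. If $(i,j)\ne(0,0)$, every column has at least $k+1$ elements by \eqref{e sizes}, and the same inequality shows that
\begin{equation}\label{e sign}
\sgn(S)=\epsilon\big(k-\ell(S)-r(S)\big)\qquad\text{for } (i,j)\neq(0,0).
\end{equation}

\begin{lemma}\label{lem: start}
Let $Z=\sum_{S\in\Sp(0,0)}\sgn(S)\,x^S$. Then $\Imm_{(a,b^k)}(A)=Z+Z^*$.
\end{lemma}

\begin{proof}
Let $Y$ be an $n\times n$ matrix with eigenvalues $y_1,\dots,y_n$, and let $\theta$ be a variable. The eigenvalues of $(I+\theta Y^{a-b})Y^b$ are $y_p^b+\theta y_p^a$. Since $a\ne b$, the coefficient of $\theta$ in $e_{k+1}\big((I+\theta Y^{a-b})Y^b\big)$ is $m_{(a,b^k)}(Y)$. Writing $e_{k+1}$ as a sum of principal minors and using linearity in the rows, we get
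\begin{equation}\label{e derivative}
m_{(a,b^k)}(Y)=\sum_{|M|=k}\ \sum_{z,v\notin M}(Y^{a-b})_{zv}\,\det\big((Y^b)_{(v,M),(z,M)}\big).
\end{equation}
Here the list $(v,M)$ consists of $v$ followed by the elements of $M$ in increasing order. Sorting the two lists multiplies the determinant by $(-1)^{\ell+(k-r)}$, where $\ell$ elements of $M$ are smaller than $v$ and $r$ are larger than $z$.

Now take $Y=UA$. Expand $(Y^{a-b})_{zv}$ as a sum over walks $\gamma$ of length $a-b$ from $z$ to $v$. Expand the sorted minor of $Y^b$ by Cauchy--Binet, with $M_0=M$ and intermediate sets $M_1,\dots,M_{b-1}$ of size $k+1$. A term carries one factor $u_p$ for each occurrence of $p$ in $\gamma$ or in a set $M_t$. So the terms that contribute to $u_1\cdots u_n$ are indexed by $\Sp(0,0)$, and \eqref{e eigen} gives
\begin{equation}
\Imm_{(a,b^k)}(A)=\sum_{S\in\Sp(0,0)}(-1)^{k-\ell(S)-r(S)}x^S.
\end{equation}
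We have $v\neq z$ in every term, because $a>b$. If $v<z$, then $\ell(S)+r(S)\le k$ and the coefficient is $\sgn(S)$. If $v>z$, then $\sgn(S)=0$. Hence the terms with $v<z$ add up to $Z$.

Replacing each entry $p$ of $S$ by $p^*$ exchanges the cases $v<z$ and $v>z$. It changes $x^S$ into $(x^S)^*$ and $(\ell,r)$ into $(k-\ell,k-r)$, which leaves the coefficient unchanged. So the terms with $v>z$ add up to $Z^*$.
\end{proof}

\begin{defin}
For $S\in\Sp(i+1,j)$ and $d\in M_{-i}$, let $S_d\in\Sp(i,j)$ be obtained by removing $d$ from its column and placing it at the end of the path, as the new source. For $S\in\Sp(i,j+1)$ and $d\in M_j$, let ${}_dS\in\Sp(i,j)$ be obtained by removing $d$ from its column and placing it at the start of the path, as the new sink.
\end{defin}

For $i+j<a-b$, each of the maps $(S,d)\mapsto S_d$ and $(S,d)\mapsto{}_dS$ is a bijection onto $\Sp(i,j)$. The next lemma sums over $d$. The cancellation in its proof is the one used in \cite[\S4]{McN1}.

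\begin{lemma}\label{lem: step}
For $S\in\Sp(i+1,j)$,
\begin{equation}\label{e source}
\sum_{d\in M_{-i}}\sgn(S_d)\,x^{S_d}=\sgn(S)\,x^S+\sum_Lx^L,
\end{equation}
where $L$ runs over the ways of putting a source lock on $S$. For $S\in\Sp(i,j+1)$,
\begin{equation}\label{e sink}
\sum_{d\in M_{j}}\sgn({}_dS)\,x^{{}_dS}=\sgn(S)\,x^S+\sum_Lx^L,
\end{equation}
where $L$ runs over the ways of putting a sink lock on $S$.
\end{lemma}

\begin{proof}
Let $S\in\Sp(i+1,j)$. The symbols $M_t,R_t,C_t,v,z$ refer to $S$ unless another tableau is indicated. Put
\[
R=R_{-i-1}=M_{-i-1}\cup\{v\},\qquad C=C_{-i-1}=\{c_0<c_1<\cdots\},
\]
and write $x^S=[R|C]\cdot Q$, where $Q$ is the product of the other factors. The set $C$ is $M_{-i}\cup\{z\}$ if $-i\equiv j$, and is $M_{-i}$ otherwise.

For $d\in M_{-i}$ we have $R_t(S_d)=M_t$ for all $t$. We also have $C_{-i-1}(S_d)=C\setminus d$, and $C_t(S_d)=C_t$ for all other $t$. Therefore
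\begin{equation}
x^{S_d}=x_{vd}\,[R\setminus v\,|\,C\setminus d]\cdot Q.
\end{equation}
Suppose that $d=c_h$. By \eqref{e ranks}, $\ell(S_d)+\chi(S_d)=h$ and $r(S_d)+\chi(S_d)=r(S)$. So with $e=k-r(S)$,
\begin{equation}
\sgn(S_d)=\epsilon(e-h).
\end{equation}
If $z$ belongs to $C$, say $z=c_h$, then $h+r(S)=|M_j|\ge k+1$, and so $\epsilon(e-h)=0$. We may therefore include a term for $z$, and the left side of \eqref{e source} equals
\begin{equation}
Q\cdot\sum_{h=0}^{|C|-1}\epsilon(e-h)\,x_{vc_h}\,[R\setminus v\,|\,C\setminus c_h].
\end{equation}

Expand each term by \eqref{e TL}. Exactly $\ell(S)$ elements of $R$ are smaller than $v$, so the coefficient of $[R|C]$ is $\epsilon(e-\ell(S))$. This is $\sgn(S)$ by \eqref{e sign}. For $\alpha\ni v$ and $\beta=\{c_h,c_{h+1}\}$, the coefficient of $[R|C]_{\alpha,\beta}$ is $\epsilon(e-h)+\epsilon(e-h-1)$, which is $\delta_{eh}$ by \eqref{e eps}. The surviving pairs $(\alpha,\beta)$ are exactly those of the source locks. This proves \eqref{e source}.

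For \eqref{e sink}, define an involution $S\mapsto S^\dagger$ exchanging $\Sp(i,j)$ and $\Sp(j,i)$. The tableau $S^\dagger$ has columns $M_t(S^\dagger)=M_{-t}^*$ and path $(\gamma_m^*,\dots,\gamma_0^*)$. Then
\[
R_t(S^\dagger)=C_{-t-1}^*\qquad\text{and}\qquad C_t(S^\dagger)=R_{-t-1}^*,
\]
so $x^{S^\dagger}=(x^S)^\dagger$. The involution exchanges $\ell$ and $r$ and preserves $\chi$, so it preserves signs. The map $(t,\alpha,\beta)\mapsto(-t-1,\beta^*,\alpha^*)$ takes the sink locks on $S$ to the source locks on $S^\dagger$, and it acts on weights by $\dagger$. Finally, $({}_dS)^\dagger=(S^\dagger)_{d^*}$. Thus \eqref{e sink} is the image under $\dagger$ of \eqref{e source} for $S^\dagger$.
\end{proof}

We want to choose between \eqref{e source} and \eqref{e sink} according to the tableau at hand. This is allowed only if all the nonzero terms grouped together in Lemma \ref{lem: step} lead to the same choice. A choice that depends only on the pivots has this property.

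\begin{lemma}\label{lem: pivot}
Let $i\ge i_0$. If $S\in\Sp(i+1,j)$ and $\sgn(S_d)\ne0$, then each column has the same pivot in $S_d$ as in $S$. If $S\in\Sp(i,j+1)$ and $\sgn({}_dS)\ne0$, then each column has the same pivot in ${}_dS$ as in $S$.
\end{lemma}

\begin{proof}
In the first case only the column $M_{-i}$ changes. It loses $d$, and $n^-_{-i}$ drops by one. In particular $n^-_{-i}\ge1$ for $S$, so in $S$ the $k+1$ smallest elements of this column are smaller than its pivot. Since $\sgn(S_d)\neq0$, we have $\ell(S_d)\le k$, so $d$ is one of these elements. Removing $d$ lowers by one the number of elements smaller than the pivot of $S$, which is therefore also the pivot of $S_d$.

In the second case only $M_j$ changes, and $n^+_j$ drops by one. Here $r({}_dS)\le k$, so $d$ is one of the $k+1$ largest elements of $M_j$, all of which are larger than its pivot. The conclusion follows in the same way.
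\end{proof}

\begin{lemma}\label{lem: end}
Let $S\in\Sp(i,j)$ with $i\ge i_0$ and $i+j=a-b$. If $\iota(S)=i$, then $\sgn(S)=0$.
\end{lemma}

\begin{proof}
The path of $S$ is a single element $v=z$. Suppose that $\sgn(S)\ne0$, so that $\ell(S)\le k$ and $r(S)\le k$. Each pivot has at least $k$ smaller and at least $k$ larger elements in its column. Thus $\ell(S)\le k$ forces $v$ to be smaller than the pivot of $M_{-i}$, and $r(S)\le k$ forces $v$ to be larger than the pivot of $M_j$. This is impossible, since $M_{-i}$ has the smallest pivot.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
By Lemma \ref{lem: start}, it is enough to show that $Z=\sum_{L\in\LSp(a,b^k)}x^L$. Put
\[
Z(i,j)=\sum_{S\in\Sp(i,j)}\sgn(S)\,x^S,
\]
so that $Z=Z(0,0)$. For $i\ge i_0$ and $i_0\le p<i_0+b$, let $Z_p(i,j)$ be the part of this sum with $\iota(S)=p$. The hypothesis $a\ge(k+2)b$ says that $i_0+b-1\le a-b$, so all the types used below exist.

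Summing \eqref{e source} over $\Sp(i+1,0)$ shows that $Z(i,0)-Z(i+1,0)$ is the total weight of the source locks on tableaux of type $(i+1,0)$. Adding these identities for $0\le i<i_0$ gives
\begin{equation}\label{e stage1}
Z=\sum_{L\text{ in case (i)}}x^L+\sum_{p=i_0}^{i_0+b-1}Z_p(i_0,0).
\end{equation}

Fix $p$. For $i_0\le i<p$, sum \eqref{e source} over those $S\in\Sp(i+1,0)$ with $\iota(S)=p$. By Lemma \ref{lem: pivot}, the left side is $Z_p(i,0)$. So $Z_p(i,0)-Z_p(i+1,0)$ is the total weight of the source locks on these $S$.

For $0\le j<a-b-p$, sum \eqref{e sink} over those $S\in\Sp(p,j+1)$ with $\iota(S)=p$. By Lemma \ref{lem: pivot} again, $Z_p(p,j)-Z_p(p,j+1)$ is the total weight of the sink locks on these $S$. Adding all these identities, we obtain
\begin{equation}\label{e stage2}
Z_p(i_0,0)=\sum_{\substack{L\text{ in case (ii) or (iii)}\\ \iota(S)=p}}x^L\;+\;Z_p(p,\,a-b-p).
\end{equation}
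The last term is zero by Lemma \ref{lem: end}. Substituting \eqref{e stage2} into \eqref{e stage1} completes the proof.
\end{proof}

\begin{remark}
The bound on $a$ is used as follows. Of the $a$ steps of the first row, $b$ lie on the cylinder from the start. Another $kb+1$ are needed to bring every column to size $2k+1$, and up to $b-1$ more are needed to bring the source to the column with the smallest pivot. Lemmas \ref{lem: start} and \ref{lem: step} hold for every $a>b$, but for a short first row our argument does not remove the signed terms that remain at the end.
\end{remark}

\section{Special Cases}\label{s special}

We begin with three rows. For $\nu\vdash n$, let $\overline P_\nu(w)$ be the average of $P_{\pi,w}(1)$ over all $\pi$ of cycle type $\nu$, where $P_{\pi,w}=0$ unless $\pi\le w$. The class function with characteristic $p_\nu$ takes the value $n!\,\overline P_\nu(w)$ at $C'_w$. For $a\ne b$ we have
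\[
2m_{(a,b,b)}=p_ap_b^2-p_ap_{2b}-2p_{a+b}p_b+2p_{a+2b}.
\]
So the case $k=2$ of Theorem \ref{t intro} is an inequality among Kazhdan--Lusztig polynomials.

\begin{corollary}
If $1\le b\le n/6$, then for every $w\in S_n$,
\begin{equation}
\overline P_{(n-2b,b,b)}(w)+2\,\overline P_{(n)}(w)\ \ge\ \overline P_{(n-2b,2b)}(w)+2\,\overline P_{(n-b,b)}(w).
\end{equation}
\end{corollary}

Next we specialize the matrix. A \emph{generalized Jacobi--Trudi matrix} has the form $(h_{\mu_p-\nu_q})_{p,q=1}^n$, where $\mu$ and $\nu$ are weakly decreasing sequences of nonnegative integers. Its Kazhdan--Lusztig immanants are Schur positive \cite{Haiman,RS2}. Stembridge \cite{Stembridge} conjectured Schur positivity for monomial immanants of Jacobi--Trudi matrices, and Corollary \ref{c KL} gives this for our shapes.

\begin{corollary}
For $a\ge(k+2)b$, the monomial immanant $\Imm_{(a,b^k)}$ of every generalized Jacobi--Trudi matrix of size $a+kb$ is a nonnegative sum of Schur functions.
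\end{corollary}

Finally we return to chromatic symmetric functions. Let $P$ be a natural unit interval order on $[n]$. This means that $\{q:q<_Pp\}$ is an initial segment of $[p-1]$ that grows weakly with $p$. Let $A_P$ be the matrix whose $(p,q)$ entry is $0$ if $q<_Pp$ and $1$ otherwise. For $R,C\subset[n]$ of size $N$ and $p\in R$, put
\[
g(p)=\#\{q\in C:q<_Pp\}.
\]
Call $(R,C)$ \emph{interlaced} if $g(R)=\{0,\dots,N-1\}$. Let $\alpha$ and $\beta$ be adjacent pairs of $R$ and $C$, with exactly $e$ elements of $C$ smaller than both elements of $\beta$. Call $(R,C)$ \emph{interlaced at} $(\alpha,\beta)$ if
\[
g(R)=\{0,\dots,N-1\}\setminus\{e+1\}
\]
and $g$ takes the same value, at most $e$, on the two elements of $\alpha$.

\begin{lemma}\label{lem: staircase}
At $A=A_P$, the minor $[R|C]$ is $1$ if $(R,C)$ is interlaced and $0$ otherwise. Likewise, $[R|C]_{\alpha,\beta}$ is $1$ if $(R,C)$ is interlaced at $(\alpha,\beta)$ and $0$ otherwise.
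\end{lemma}

\begin{proof}
Row $p$ of the submatrix consists of $g(p)$ zeros followed by ones, and $g$ is weakly increasing. So the submatrix is unitriangular if $(R,C)$ is interlaced. Otherwise it has a zero row or two equal rows. This proves the first claim.

For the second, it suffices to check that the proposed values satisfy \eqref{e TL}. By the first claim, the left side of \eqref{e TL} is $0$ or $1$. It is $1$ exactly when $g(r_s)\le h$ and
\[
g(R\setminus r_s)=\{0,\dots,N-1\}\setminus\{f\}\quad\text{for some } f\in\{h,h+1\} \text{ with } f\le N-1.
\]
This can happen in two ways. One is that $g(r_s)=f$, which means that $(R,C)$ is interlaced and $s=h$. The other is that $g(r_s)<f$. This means that $(R,C)$ is interlaced at $(\alpha,\beta)$ for some $\alpha\ni r_s$ and $\beta\ni c_h$. In that case $\beta=\{c_{f-1},c_f\}$ and $\alpha$ is unique. So the two sides of \eqref{e TL} agree.
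\end{proof}

Say that a locked spiral tableau $L$ with lock $(t,\alpha,\beta)$ is \emph{$P$-interlaced} if $(R_t,C_t)$ is interlaced at $(\alpha,\beta)$, all the other pairs $(R_{t'},C_{t'})$ are interlaced, and its path satisfies
\[
\gamma_0\not>_P\gamma_1\not>_P\cdots\not>_P\gamma_m.
\]
Say that $L$ is \emph{mirror $P$-interlaced} if these conditions hold after every entry $p$ is replaced by $p^*$.

\begin{corollary}\label{c chromatic}
Let $a\ge(k+2)b$, and let $P$ be a natural unit interval order on $[a+kb]$. The coefficient of $e_{(a,b^k)}$ in $X_{\inc(P)}$ is the number of $P$-interlaced elements of $\LSp(a,b^k)$ plus the number of mirror $P$-interlaced elements.
\end{corollary}

\begin{proof}
A pair $(I,I)$ is interlaced exactly when $I$ is a chain of $P$. By Lemma \ref{lem: staircase}, $e_N(UA_P)$ is therefore the generating function $e^P_N(\mathbf u)$ of the $N$-element chains. Hence $m_\lambda(UA_P)$ is the $P$-analog $m^P_\lambda(\mathbf u)$ of $m_\lambda$, its image under $e_N\mapsto e_N^P(\mathbf u)$. The coefficient of $u_1\cdots u_n$ in $m^P_\lambda(\mathbf u)$ is $c^P_\lambda$ by \cite[Theorem 1.1]{Siegl}. So $c^P_\lambda=\Imm_\lambda(A_P)$ by \eqref{e eigen}. Now evaluate \eqref{e main} using Lemma \ref{lem: staircase}.
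\end{proof}

The nonnegativity in Corollary \ref{c chromatic} is known from \cite{Hikita}, and \cite{OpenAI} gives an algorithmic rule for all shapes. For the shapes $(a,b^k)$, the corollary supplies a set of tableaux defined by explicit inequalities, as the cylindric $P$-tableaux of \cite{Siegl} do for rectangles.

\end{document}
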